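\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Random elastic networks : real-space renormalization with error bounds at any disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus and Garel [arXiv:1010.1627] renormalize a network of masses and springs by removing its fastest local oscillator, and expect the method to become exact when the disorder grows along the flow. We prove that no condition on the disorder is needed once each removed mass is handed to its neighbors. For every network and every cutoff $\Omega$, removing the fastest site, while keeping the kinetic couplings that it generates, reproduces all inverse squared eigenfrequencies $\omega_n^{-2}$ within $e/\Omega^2$. A stochastic version yields an ordinary network of masses and springs, with an error of at most $16/\Omega^2$ in every run, and with at most $80\sum_n\Omega^2/(\Omega^2+\omega_n^2)$ sites on average. Below spectral dimension two, this size is optimal up to a constant factor.
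\end{abstract}

\maketitle

\section{Introduction}

The vibrations of disordered harmonic networks have been studied since Dyson's work on the chain \cite{dyson}. On general networks, a natural tool is strong disorder renormalization (RG), which removes the fastest degrees of freedom one at a time. Hastings \cite{hastings} applied it to masses, and Amir, Oreg and Imry \cite{imry} to springs. Monthus and Garel \cite{mg} combined the two moves under a single highest-frequency criterion. They attributed the accuracy observed numerically to the agreement of their spring rule with the exact rules of Aoki \cite{aoki} at zero frequency. They left the consistency and the asymptotic exactness of the flow to be checked case by case (see also the review \cite{review}).

Similar eliminations are used in structural dynamics \cite{guyan,henshell,geradin} and for Markov chains \cite{sumiya,iwata,fornace}. The error bounds known there depend on spectral quantities of the eliminated region. To our knowledge, no local rule for choosing the sites has been proved to control these quantities with constants independent of the network.

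In this paper we give two such rules. Both use parameters that do not depend on the frequency, and neither requires a diagonalization. After renormalization down to the scale $\Omega$, every mode of frequency $\omega\ll\Omega$ is reproduced with a relative error of order $(\omega/\Omega)^2$. The constants do not depend on the size, the geometry or the disorder. By contrast, the relative error of the rules of \cite{mg} can be arbitrarily large, even for $\omega/\Omega\to0$.

The plan is the following. Section \ref{sec_model} fixes the notations. Section \ref{sec_rules} states the two procedures and the two theorems, and relates them to earlier work. Section \ref{sec_compare} bounds the error for a given set of surviving sites. The theorems are proved in Sections \ref{sec_max} and \ref{sec_stoch}. Section \ref{sec_examples} discusses their optimality, and Section \ref{sec_conclusion} concludes.

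\section{Network of masses and springs}
\label{sec_model}

We consider a connected network of $N\geq2$ sites, with masses $m_i>0$ and spring constants $K_{ij}=K_{ji}\geq0$, $K_{ii}=0$. The sample is fixed, and nothing else is assumed about it. The scalar displacements obey
\begin{equation}
m_i\ddot u_i=\sum_jK_{ij}(u_j-u_i),\qquad\text{that is}\qquad M\ddot u=-Lu ,
\end{equation}
where $M={\rm diag}(m_i)$. We write
\begin{equation}
E(u)=u^TLu=\sum_{<ij>}K_{ij}(u_i-u_j)^2,\qquad \|u\|^2=\sum_im_i|u_i|^2 .
\end{equation}
Operator norms and orthogonality refer to $\|\cdot\|$. Each site has a total stiffness $K_i$, a local frequency $\Omega_i$ and a local time $t_i$,
\begin{equation}
K_i=\sum_jK_{ij},\qquad \Omega_i^2=\frac{K_i}{m_i}=\frac1{t_i}.
\end{equation}
The eigenfrequencies are $0=\omega_1<\omega_2\leq\dots\leq\omega_N$. We count the modes either sharply or smoothly, by
\begin{equation}
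{\cal N}(\Omega)=\#\{n:\omega_n<\Omega\},\qquad
\Phi(\Omega)=\sum_{n=1}^N\frac{\Omega^2}{\Omega^2+\omega_n^2}\geq1 .
\end{equation}
The $\omega_n^{-2}$ are also the relaxation times of the random walk with rates $K_{ij}/m_i$. All results therefore apply to reversible master equations.

\section{Mass-conserving renormalization}
\label{sec_rules}

\subsection{Elimination of a single site}

To eliminate the site $i$, set $p_j=K_{ij}/K_i$ and $\bar u=\sum_jp_ju_j$. Completing the square gives
\begin{equation}
E(u)=K_i(u_i-\bar u)^2+E^{new}(u),
\label{square}
\end{equation}
where $E^{new}$ involves only the other sites, with the springs
\begin{equation}
K_{jl}^{new}=K_{jl}+K_ip_jp_l\qquad(j\neq l).
\label{ruleK}
\end{equation}
The mass of $i$ is shared among its neighbors with the same weights,
\begin{equation}
m_j^{new}=m_j+p_jm_i .
\label{rulem}
\end{equation}
Since $K_j^{new}=K_j-K_ip_j^2\leq K_j$, no local frequency ever increases. The flow is thus always consistent in the sense of \cite{mg}.

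One may also substitute $u_i=\bar u$ into the kinetic energy. This gives a mass matrix $\tilde M$, initially equal to $M$, which evolves as
\begin{equation}
\tilde M_{jl}^{new}=\tilde M_{jl}+p_j\tilde M_{il}+p_l\tilde M_{ij}+p_jp_l\tilde M_{ii}.
\label{ruleMt}
\end{equation}
Its row sums are the masses of Eq.~(\ref{rulem}). Its off-diagonal entries are kinetic couplings carried by the same links as the springs.

\subsection{Network obtained after many eliminations}

Let $S$ be a nonempty set of $k$ surviving sites, and $D$ its complement. Let $G$ be the inverse of the block $L_{DD}$, extended by zeros. Let $H$ be the harmonic extension: $Hg=g$ on $S$ and $LHg=0$ on $D$. The matrices $G$ and $H$ have nonnegative entries, each row of $H$ sums to one, and
\begin{equation}
u=Hu_S+GLu\qquad\text{for all }u.
\label{split}
\end{equation}
The rules above are steps of Gaussian elimination. Whatever their order, they produce
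\begin{equation}
L'=H^TLH,\qquad m'=H^Tm,\qquad \tilde M=H^TMH .
\end{equation}
We call $\omega_n'$ the frequencies of the ordinary network $(L',M')$, where $M'={\rm diag}(m'_j)$. We call $\tilde\omega_n$ those of the model $(L',\tilde M)$. Both are set to $\infty$ for $n>k$.

Two quantities describe the eliminated region when $S$ is clamped:
\begin{equation}
\Lambda=\min_{u_S=0,\ u\neq0}\frac{E(u)}{\|u\|^2},\qquad T_S=Gm,\qquad T_{max}=\max_xT_S(x).
\end{equation}
Here $\Lambda$ is the lowest squared frequency, and $T_S$ is the sag under unit gravity. Equivalently, $T_S(x)$ is the mean time for the walk started at $x$ to reach $S$. It vanishes on $S$ and solves $LT_S=m$ on $D$. It is therefore computed by back-substitution,
\begin{equation}
T_S(i)=t_i+\sum_jp_jT_S(j),
\label{back}
\end{equation}
with the values of $t_i$ and $p_j$ at the moment when $i$ was eliminated.

\subsection{Statement of the two procedures}

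We fix a cutoff $\Omega$ and put $\tau=1/\Omega^2$. The {\it maximal procedure} is as follows.

(i) Find a site $i$ of highest frequency $\Omega_i$, computed with the masses of Eq.~(\ref{rulem}). Ties are broken arbitrarily.

(ii) If $\Omega_i<\Omega$, stop. Otherwise eliminate $i$ by Eqs.~(\ref{ruleK})--(\ref{ruleMt}) and go back to (i).

\begin{theorem}
For every network, the maximal procedure gives $\Lambda\geq\Omega^2/e$, where $e=2.718\ldots$, and
\begin{equation}
0\leq\omega_n^{-2}-\tilde\omega_n^{-2}\leq\frac e{\Omega^2}\qquad(2\leq n\leq N).
\label{th1}
\end{equation}
\end{theorem}

The {\it stochastic procedure} needs no kinetic couplings. Let $R\geq0$ be the smallest integer with $4^{R+1}\geq N$, and let $S_{R+1}$ be the set of all sites. The stages are labelled $r=R,R-1,\dots,0$. Stage $r$ has a duration $\tau_r$ and a cap $c_r$,
\begin{equation}
\tau_r=4^{-r}\tau,\qquad c_r=2^{-r}\tau .
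\end{equation}

(i) During stage $r$, a site is called active if $t_i\leq c_r$. Each active site is eliminated at the Poisson rate $\Omega_i^2=1/t_i$, by Eqs.~(\ref{ruleK}) and (\ref{rulem}). The rates are updated after each event. Let $S_r$ be the set of survivors at the end of the stage.

(ii) Compute $T_{S_r}(i)$ by Eq.~(\ref{back}) for the sites eliminated during this stage. Mark those with $T_{S_r}(i)>4c_r$. The marks do not affect the later stages.

(iii) After stage $0$, let $S$ consist of $S_0$ and all marked sites. The output is the network $(L',M')$ obtained from the original one by eliminating the sites outside $S$.

\begin{theorem}
For every network, every run of the stochastic procedure gives $T_{max}\leq8/\Omega^2$ and
\begin{equation}
\left|\omega_n^{-2}-(\omega_n')^{-2}\right|\leq\frac{16}{\Omega^2}\qquad(2\leq n\leq N).
\label{th2}
\end{equation}
The number of sites of the output, averaged over the runs, satisfies
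\begin{equation}
\langle k\rangle\leq80\,\Phi(\Omega).
\label{th2size}
\end{equation}
\end{theorem}

Multiplying by $\omega_n^2$ gives the relative errors $e(\omega_n/\Omega)^2$ and $16(\omega_n/\Omega)^2$. Both procedures are thus asymptotically exact at low frequency, whether or not the disorder is strong. Section \ref{sec_compare} gives the corresponding bounds for the modes and the Green function.

\subsection{Relation with the rules of Monthus and Garel and of Aoki}

The site rule of \cite{hastings,mg} is Eq.~(\ref{ruleK}) with unchanged masses. The link rule of \cite{imry,mg} adds the masses and the springs of two sites. It is the limit of Eqs.~(\ref{ruleK}) and (\ref{rulem}) in which one weight $p_j$ tends to one, so we need no separate link rule.

Aoki's exact rules at frequency $\omega$, as written in \cite{mg}, multiply the increments in Eqs.~(\ref{ruleK}) and (\ref{rulem}) by $1/(1-\omega^2t_i)$. The mass rule is dropped in \cite{mg} at $\omega=0$, because masses always come with a factor $\omega^2$. However, the coefficient of $\omega^2$ is needed to determine any nonzero eigenfrequency. The exact reduced operator is $L'-\omega^2\tilde M+O(\omega^4)$. The difficulty is to bound the remainder uniformly over arbitrarily many steps.

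\subsection{Relation with other reduction methods}

The reduced models themselves are known. The pair $(L',\tilde M)$ is Guyan's static condensation \cite{guyan}, and $(L',M')$ is the induced Markov chain \cite{fornace}. What is new is the guarantee attached to the choice of $S$.

Henshell and Ong \cite{henshell} choose sites by the ratio $K_i/\tilde M_{ii}$. The rate constant matrix contraction method \cite{sumiya}, as formulated by Iwata, Oki and Sakaue \cite{iwata}, uses the bare mass instead. Its error bounds take $\Lambda$ as an input. Section \ref{sec_examples} shows that neither ratio controls $\Lambda$.

Fornace and Lindsey \cite{fornace} choose $S$ from the inverse of $L$. Their a priori bound on the propagator of the induced chain is in trace norm, and contains a factor $k$ times a trace error. Eq.~(\ref{heat}) below is in operator norm and contains only the cutoff.

Avena and Gaudilli\`ere \cite{avena} take for $S$ the roots of a random forest. Its mean size is exactly $\Phi(\Omega)$, and $T_S(x)$ is at most $\tau$ on average over the forests. Theorem 2 bounds $T_S(x)$ for all $x$ at once and in every run, which is what Eq.~(\ref{th2}) uses. Finally, the idea of an unbiased random elimination appears in \cite{kyng,bravo}, for the Laplacian or its inverse. Here it is applied to the masses.

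\section{Error for a given set of survivors}
\label{sec_compare}

For a complex squared frequency $\zeta\notin[0,\infty)$, define the exact and the renormalized responses
\begin{equation}
\chi=(L-\zeta M)^{-1}M,\quad
\tilde\chi=H(L'-\zeta\tilde M)^{-1}H^TM,\quad
\chi'=H(L'-\zeta M')^{-1}H^TM .
\end{equation}
Let $a=|\zeta|/{\rm dist}(\zeta,[0,\infty))\geq1$. For every $\lambda\geq0$, both $\lambda$ and $|\zeta|$ are at most $a|\lambda-\zeta|$.

\begin{lemma}
For every nonempty $S$ and every $n\geq2$,

(a) $0\leq\omega_n^{-2}-\tilde\omega_n^{-2}\leq1/\Lambda\leq T_{max}$;

(b) $0\leq(\omega'_n)^{-2}-\tilde\omega_n^{-2}\leq2T_{max}$;

(c) $\|\chi-\tilde\chi\|\leq a^2/\Lambda$ and $\|\tilde\chi-\chi'\|\leq2a^2T_{max}$.
\end{lemma}

Part (a) is a classical type of estimate for static condensation (see \cite{geradin}). We prove all three parts.

\subsection{Frequencies}

The Rayleigh--Ritz principle gives $\tilde\omega_n\geq\omega_n$. For the other direction, write $u=Hg+v$ with $g=u_S$ and $v_S=0$. Then $E(u)=E(Hg)+E(v)$. Require $g$ to be $\tilde M$-orthogonal to the first $n-1$ reduced modes, or to vanish if $n>k$. This imposes at most $n-1$ linear conditions on $u$, and gives
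\begin{equation}
\|u\|\leq\tilde\omega_n^{-1}\sqrt{E(Hg)}+\sqrt{E(v)/\Lambda}
\leq\sqrt{\left(\tilde\omega_n^{-2}+1/\Lambda\right)E(u)} .
\end{equation}
The min-max principle yields $\omega_n^{-2}\leq\tilde\omega_n^{-2}+1/\Lambda$. Moreover $1/\Lambda$ is the largest eigenvalue of the nonnegative matrix $GM$, whose row sums are the $T_S(x)$. This proves (a).

For (b), let $V=M'-\tilde M$ and $f=Hg$, with $g$ real. The function $h=H(g^2)-f^2$ vanishes on $S$, and $g^TVg=\sum_xm_xh_x$. On $D$ we have $Lf=0$, so that
\begin{equation}
(Lh)_x=\sum_yK_{xy}(f_y^2-f_x^2)=\sum_yK_{xy}(f_y-f_x)^2\equiv\Gamma_x .
\end{equation}
Hence $h=G\Gamma$. Since $G$ is symmetric,
\begin{equation}
g^TVg=\sum_xT_S(x)\Gamma_x=\sum_{<xy>}K_{xy}\left[T_S(x)+T_S(y)\right](f_x-f_y)^2 .
\end{equation}
As quadratic forms, therefore,
\begin{equation}
0\leq V\leq2T_{max}L' ,
\label{Vbound}
\end{equation}
and the min-max principle gives (b).

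\subsection{Modes and Green function}

For an exact mode $u$ of frequency $\omega$, Eq.~(\ref{split}) gives $u-Hu_S=\omega^2GMu$. The mode is thus recovered from its values on $S$ with a relative error of at most $\omega^2/\Lambda$.

To prove (c), put $\tilde u=\tilde\chi f$ and $\rho=Mf-(L-\zeta M)\tilde u$. Then $H^T\rho=0$, so the transpose of Eq.~(\ref{split}) gives $\rho=LG\rho$. Since $GLH=0$, we also have $G\rho=GM(f+\zeta\tilde u)$. From $\chi f-\tilde u=(L-\zeta M)^{-1}\rho$ we obtain
\begin{equation}
\chi-\tilde\chi=(1+\zeta\chi)\,GM\,(1+\zeta\tilde\chi).
\end{equation}
The outer factors are normal operators, with eigenvalues equal to $1$ or to $\lambda/(\lambda-\zeta)$ for some $\lambda\geq0$. Each has norm at most $a$, which proves the first bound.

For the second bound, the resolvent identity gives
\begin{equation}
f_1^\dagger M(\tilde\chi-\chi')f_2=-\zeta\,g_1^\dagger Vg_2,\qquad
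g_1=(L'-\bar\zeta\tilde M)^{-1}H^TMf_1,\quad
g_2=(L'-\zeta M')^{-1}H^TMf_2 .
\end{equation}
Any vector $b=H^TMf$ satisfies $b^\dagger (M')^{-1}b\leq b^\dagger\tilde M^{-1}b\leq\|f\|^2$. Expanding in reduced modes and using $\lambda|\zeta|\leq a^2|\lambda-\zeta|^2$, we find $g_l^\dagger L'g_l\leq a^2\|f_l\|^2/|\zeta|$ for $l=1,2$. Eq.~(\ref{Vbound}) and the Cauchy--Schwarz inequality complete the proof of (c).

In particular $\|\chi-\chi'\|\leq3a^2T_{max}$, uniformly in $|\zeta|$. As in \cite{fornace}, such a bound controls the diffusion propagator. We integrate $e^{-t\zeta}(\chi-\chi')/(2\pi i)$ along the rays $\arg\zeta=\pm\varphi$, where $a=1/\sin\varphi$. The contour may pass through the origin because the difference is bounded there. With $\cos\varphi=1/\sqrt3$, the network of Theorem 2 satisfies, for all $t>0$,
\begin{equation}
\left\|e^{-tM^{-1}L}-He^{-t(M')^{-1}L'}(M')^{-1}H^TM\right\|
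\leq\frac{3T_{max}}{\pi t\sin^2\varphi\cos\varphi}\leq\frac{20}{\Omega^2t}.
\label{heat}
\end{equation}

\section{Validity of the maximal procedure}
\label{sec_max}

Fix $0<\lambda<\Omega^2/e$. For $0\leq w<1$, attach to the current network the quadratic form
\begin{equation}
Q_w(u)=E(u)+\frac1{1-w}\sum_j\left(w^2K_j-\lambda e^wm_j\right)u_j^2 .
\label{Q}
\end{equation}
Here $E$, $K_j$ and $m_j$ take their current values, and the sum runs over the current sites. For the original network, $Q_0(u)=E(u)-\lambda\|u\|^2$. We increase $w$ along the flow so that $Q_w(u)$ never increases. Two kinds of moves are needed.

(i) {\it Increase of $w$ on a fixed network.} Differentiation gives
\begin{equation}
\frac{\partial Q_w}{\partial w}=\frac{(2-w)e^w}{(1-w)^2}\sum_j\left(we^{-w}K_j-\lambda m_j\right)u_j^2 .
\end{equation}
This is nonpositive as long as $we^{-w}\leq\lambda\min_jt_j$.

(ii) {\it Elimination of a site $i$ with $we^{-w}=\lambda t_i$.} This condition reads $\lambda e^wm_i=wK_i$. The term $j=i$ of the sum in Eq.~(\ref{Q}), with its prefactor, is then $-wK_iu_i^2$. By Eq.~(\ref{square}), the part of $Q_w$ that contains $u_i$ is
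\begin{equation}
K_i\left[(u_i-\bar u)^2-wu_i^2\right]\geq-\frac{wK_i}{1-w}\,\bar u^2
\geq-\frac{\lambda e^w}{1-w}\sum_jp_jm_iu_j^2 .
\end{equation}
We first minimized over $u_i$, and then used $\bar u^2\leq\sum_jp_ju_j^2$. The right-hand side is exactly the change of Eq.~(\ref{Q}) produced by the mass rule (\ref{rulem}). Since also $K_j^{new}\leq K_j$, we get $Q_w(u)\geq Q_w^{new}(u)$.

The maximal procedure always eliminates a site of smallest $t_i$. These successive times are nondecreasing, and they satisfy $\lambda t_i\leq\lambda\tau<1/e$. The function $we^{-w}$ increases from $0$ to $1/e$ on $[0,1]$. We can therefore raise $w$ by move (i) until $we^{-w}=\lambda t_i$, apply move (ii), and repeat until the procedure stops.

The final form depends only on $u_S$, and vanishes if $u_S=0$. For every such $u$, the original network thus satisfies $E(u)\geq\lambda\|u\|^2$. Letting $\lambda\to\Omega^2/e$ gives $\Lambda\geq\Omega^2/e$. Eq.~(\ref{th1}) then follows from Lemma 1(a), and Theorem 1 is proved.

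The argument applies after any step, with $\Omega$ equal to the last eliminated frequency. If $\Omega^{(n)}$ is the frequency eliminated when $n\geq2$ sites remain, it gives
\begin{equation}
\omega_n\geq\Omega^{(n)}/\sqrt e .
\end{equation}
A single run thus bounds the whole spectrum from below.

\section{Validity of the stochastic procedure}
\label{sec_stoch}

\subsection{Accuracy of every run}

For two nonempty sets $A$ and $S$, we have
\begin{equation}
T_S(x)\leq T_A(x)+\max_{y\in A}T_S(y).
\label{triangle}
\end{equation}
Indeed, the right side minus the left side is nonnegative on $A\cup S$ and harmonic elsewhere.

Let $S$ be the output and let $x\in S_{r+1}$. If $x$ is marked, then $T_S(x)=0$. Otherwise $T_{S_r}(x)\leq4c_r$, and Eq.~(\ref{triangle}) applies with $A=S_r$. In both cases
\begin{equation}
\max_{S_{r+1}}T_S\leq4c_r+\max_{S_r}T_S .
\end{equation}
Since $T_S$ vanishes on $S_0$, we obtain $T_{max}\leq4\sum_rc_r\leq8\tau$. Lemma 1(a,b) gives Eq.~(\ref{th2}).

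\subsection{Mean evolution of the masses}

It remains to count the sites. We regard the current masses as a vector $m$ on the original network, with zeros on the eliminated sites. Let $s$ be the running time of the procedure. An active site $i$ sends the mass $m_iK_{ij}/K_i$ to $j$ at the rate $K_i/m_i$. The mean velocity of $m_j$, given the current state, is therefore
\begin{equation}
v_j=\sum_{i\ {\rm active}}K_{ij}-K_j\,{\bf 1}_{j\ {\rm active}} .
\end{equation}
If all sites were active, this would vanish and the masses would form a martingale. This is the reason for the rate $\Omega_i^2$. In general, $v_j\leq0$ for an active site and $v_j\leq K_j$ for an inactive one. During stage $r$ we thus have
\begin{equation}
v_j\leq m_j/c_r\qquad\text{for all }j.
\label{drift}
\end{equation}

With $L$ the original stiffness matrix, define
\begin{equation}
X=\left(\tau L+{\rm diag}(m)\right)^{-1},\qquad
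F(m)=\sum_jm_jX_{jj}=N-\tau\,{\rm Tr}(LX).
\end{equation}
The inverse exists because the network is connected and $m\neq0$. Initially $F=\Phi(\Omega)$. The matrix inverse is convex on positive definite matrices, so $F$ is concave. Its derivatives are $\partial_jF=\tau(XLX)_{jj}$, and they satisfy $0\leq\partial_jF\leq X_{jj}$ because $\tau L\leq X^{-1}$.

By concavity, each jump of $F$ is at most its linear approximation. Eq.~(\ref{drift}) then gives
\begin{equation}
\frac{d\langle F\rangle}{ds}\leq\Big\langle\sum_jv_j\,\partial_jF\Big\rangle\leq\frac{\langle F\rangle}{c_r}.
\end{equation}
Since $\sum_r\tau_r/c_r<2$, we conclude that at all times
\begin{equation}
\langle F\rangle\leq\Phi_*\equiv e^2\,\Phi(\Omega).
\label{Fbound}
\end{equation}

\subsection{Number of survivors}

The eliminated sites carry no mass, so the block of $X$ on the current sites is $(\tau L'+M')^{-1}$. For a positive definite matrix $B$, one has $(B^{-1})_{jj}\geq1/B_{jj}$. Hence
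\begin{equation}
F\geq\sum_{j\ {\rm current}}\frac{m_j}{\tau K_j+m_j}=\sum_{j\ {\rm current}}\frac1{1+\tau/t_j}.
\end{equation}
During stage $r$, the number of sites with $t_j>\tau_r/3$ is thus at most $(1+3\cdot4^r)F\leq4^{r+1}F$. All other sites are active, with rates at least $3/\tau_r$. The current number of sites $k(s)$ therefore obeys
\begin{equation}
\frac{d\langle k(s)\rangle}{ds}\leq-\frac3{\tau_r}\left(\langle k(s)\rangle-4^{r+1}\Phi_*\right).
\end{equation}
Integrating over the stage gives $\langle|S_r|\rangle\leq e^{-3}\langle|S_{r+1}|\rangle+4^{r+1}\Phi_*$. We start from $|S_{R+1}|=N\leq4^{R+1}$, and $20e^{-3}+4<5$. By induction,
\begin{equation}
\langle|S_r|\rangle\leq5\cdot4^r\,\Phi_*\qquad(0\leq r\leq R+1).
\label{count}
\end{equation}

\subsection{Number of marked sites}

Let $A$ be the current set of survivors and $H$ its harmonic extension. When $i\in A$ is eliminated,
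\begin{equation}
T_{A\setminus\{i\}}(x)=T_A(x)+t_iH_{xi}.
\end{equation}
Indeed, the difference of the two sags is harmonic outside $A$ and vanishes on $A\setminus\{i\}$. By Eq.~(\ref{back}), it equals $t_i$ at $i$.

Condition on the state at the start of stage $r$, and fix $x\in S_{r+1}$. The variable $Y=T_A(x)/c_r$ starts from zero. For each active $i$, it jumps by $y_i=t_iH_{xi}/c_r\in[0,1]$ at the rate $1/t_i$. For $\beta>1$, convexity gives $\beta^{y_i}-1\leq(\beta-1)y_i$. Since $\sum_iH_{xi}=1$,
\begin{equation}
\frac{d\langle\beta^Y\rangle}{ds}\leq\frac{\beta-1}{c_r}\,\langle\beta^Y\rangle .
\end{equation}
Choose $\beta=4\cdot2^r$. At the end of the stage, $\langle\beta^Y\rangle\leq e^4$. By Markov's inequality, $x$ is marked during this stage with probability
\begin{equation}
{\rm Prob}(Y>4)\leq e^4\beta^{-4}=(e/4)^4\,16^{-r}.
\end{equation}
Together with Eq.~(\ref{count}), this yields
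\begin{equation}
\langle k\rangle\leq5\Phi_*+\sum_{r\geq0}5\cdot4^{r+1}\Phi_*\,(e/4)^4\,16^{-r}
=5e^2\left[1+\frac{16}3\Big(\frac e4\Big)^4\right]\Phi(\Omega)<80\,\Phi(\Omega).
\end{equation}
This completes the proof of Theorem 2.

\section{Optimality and counterexamples}
\label{sec_examples}

\subsection{Order of the error}

Take a ring of unit masses and unit springs, and let $\ell\geq2$ be a power of two dividing $N$. For $\tau=\ell^2/8$ and a suitable breaking of ties, the maximal procedure keeps every $\ell$-th site. The new masses are $\ell$, the springs are $1/\ell$, and the kinetic couplings are $(\ell^2-1)/(6\ell)$. At wave number $q$,
\begin{equation}
\omega^{-2}=\frac1{4\sin^2(q/2)},\qquad
(\omega')^{-2}=\frac{\ell^2}{4\sin^2(q\ell/2)},\qquad
\tilde\omega^{-2}=(\omega')^{-2}-\frac{\ell^2-1}6 .
\end{equation}
As $q\to0$, both errors tend in absolute value to $(\ell^2-1)/12\geq\tau/2$. The order $1/\Omega^2$ is therefore attained, even for the slowest mode of a large ring.

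\subsection{Size of the renormalized network}

Consider any model with $k$ oscillators that satisfies Eq.~(\ref{th2}). Taking $n=k+1$ shows that $k\geq{\cal N}(\Omega/4)$. Suppose now that the sample has spectral dimension at most $d_s<2$, in the sense that ${\cal N}(b\,\Omega/4)\leq Cb^{d_s}{\cal N}(\Omega/4)$ for all $b\geq1$. Then
\begin{equation}
\Phi(\Omega)\leq\int_\Omega^\infty\frac{2\Omega^2}{\omega^3}\,{\cal N}(\omega)\,d\omega
\leq\frac{32\,C}{2-d_s}\,{\cal N}(\Omega/4).
\end{equation}
In this case Eq.~(\ref{th2size}) is within a constant factor of the smallest size that any method can reach. The condition covers Debye chains, as well as the slowly varying spectra typical of strong disorder.

Without this condition, $\Phi$ cannot be replaced by ${\cal N}$. Take the complete graph with unit masses and springs $1/N$, and let $\Omega\leq1$. Then ${\cal N}(\Omega)=1$ and $\Phi(\Omega)\leq1+N\Omega^2$. Every set of $k<N$ survivors has $\Lambda=k/N$. Any choice with $T_{max}\leq8/\Omega^2$ thus needs $k\geq\max(1,N\Omega^2/8)\geq\Phi(\Omega)/9$.

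The same graph shows why the selection must use the masses of Eq.~(\ref{rulem}). With $k$ survivors, $K_j=1-1/k$ and $\tilde M_{jj}=1+(N-k)/k^2$. Down to $k\simeq\sqrt N$, the ratio of $K_j$ to the bare mass or to $\tilde M_{jj}$ stays of order one, while $\Lambda$ falls to $N^{-1/2}$.

\subsection{Failure of the rules that discard mass}

Take two complete graphs of $J\geq4$ sites, with unit masses and springs $1/J$. Join them by one spring $\epsilon$, and let $\epsilon\to0$. The trial displacement $\pm1$ gives $\omega_2^2\leq2\epsilon/J$.

We apply the procedure of \cite{mg}. Up to corrections $O(\epsilon)$, site eliminations turn each half into a complete graph of $j$ unit masses with springs $1/j$. Its squared site frequency $(j-1)/j$ exceeds its squared link frequency $2/j$ as long as $j\geq4$. Each half is thus reduced to three unit masses, and then to one site of mass at most $3$. All frequencies eliminated so far are of order one.

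Site eliminations preserve the effective stiffness between two survivors, and mergers can only increase it. The last spring is therefore at least $\epsilon(1-O(\epsilon))$. The procedure overestimates $\omega_2^2$ by a factor of at least $J/3-o(1)$, although $\omega_2/\Omega\to0$.

\subsection{Limits of the maximal procedure}

Take a chain of sites $x=1,\dots,h+1$, with $h\geq3$ and a spring $\epsilon^{-x}$ between $x$ and $x+1$. The masses are $\theta_x\epsilon^{-x}$, with $\theta_x=1+x/h$, for $x\leq h$. The last mass is $\epsilon^{-h-1}$. Attach $J$ further sites of mass $3$ to the site $1$ by unit springs.

As $\epsilon\to0$, the matrix $M^{-1/2}LM^{-1/2}$ becomes diagonal. The values of $\omega_n^{-2}$ with $n\geq2$ tend to the $\theta_x\leq2$, and to $3$ with multiplicity $J$. For $3\leq\tau\leq h$, the maximal procedure eliminates $1,2,\dots,h$ in this order. Each attached site keeps a unit spring to the chain and gains the mass $\theta_x$ at step $x$. Its local time ends above $h+3$, and the procedure stops.

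For $\tau=3$, the network $(L',M')$ has $(\omega_2')^{-2}>h+3$, against the true value $3$. The kinetic couplings in Theorem 1 therefore cannot be dropped. For $\tau=h$, there are $J+1$ survivors, whereas $\Phi\leq3+3J/h$. So the maximal procedure obeys no bound like Eq.~(\ref{th2size}). The stochastic procedure avoids both defects.

\section{Conclusions and perspectives}
\label{sec_conclusion}

Once the eliminated mass is passed to the neighbors, the elimination of fast sites becomes a controlled approximation on every scalar elastic network. The highest-frequency criterion guarantees that the eliminated region, with the survivors clamped, has no mode below $\Omega/\sqrt e$. The stochastic criterion gives an ordinary network of masses and springs, together with a bound on its size in terms of the true spectrum. The question raised at the end of \cite{mg}, of maximal versus random selection, thus has a precise answer for phonons. The maximal rule controls the error, and a random rule weighted by $\Omega_i^2$, followed by a restoration step, controls both the error and the size.

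We have not optimized the constants, and we have not bounded the number of springs, which may grow under Eq.~(\ref{ruleK}). The proofs rely on the positivity of the weights $p_j$. An extension to vector displacements, where these weights become matrices, remains open.

\end{document}
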